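\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmMT}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\om}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\vp}{\varphi}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sse}{\subseteq}

\begin{document}

\title[Ellentuck trees and partitions of triples]{High dimensional Ellentuck trees and partitions of triples of countable ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

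\begin{abstract}
It has long been conjectured that $\om_1\to(\al,n)^3$ for all countable $\al$ and finite $n$.
Jones proved this for $\al\le\om+\om+1$, leaving open the case $\al=\om+\om+2$, $n=4$.
We prove the relation for all $\al<\om^4$ and all $n$.
The proof applies to every partial order $P$ satisfying $P\to(\om)^1_\om$, and in particular to the real line.
We embed the trees underlying the high dimensional Ellentuck spaces along a tower of reflecting ultrafilters, and obtain a Ramsey-classification theorem in which the color of a triple is determined by a finite word.
Each word occurring below $\om^4$ is then shown to have color $0$, unless there is an $n$-element set of color $1$.
The conjecture is not settled here for $\al\ge\om^4$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

For finite colorings of pairs from $\om_1$, homogeneous sets of every countable order type are available.
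This is the theorem of Baumgartner and Hajnal \cite{BH}.
Galvin \cite{Galvin} gave a proof avoiding Martin's Axiom, and Todorcevic \cite{T85} extended the theorem to all non-special partial orders.
Triples behave differently.
Since $\om_1\not\to(\om+2,\om)^3$ (see \cite{J07}), once we ask for a set longer than $\om+1$ in one color, we can only ask for a finite set in the other.
Whether that much can always be had is an old problem of the partition calculus.

We recall the notation.
For a partial order $P$, let $[P]^3$ be the set of three-element chains in $P$.
Given $c:[P]^3\to 2$, call a chain \emph{blue} if $c$ is $0$ on all its triples, and \emph{red} if $c$ is $1$ on all its triples.
The relation $P\to(\al,n)^3$ says that every such $c$ has a blue chain of order type $\al$ or a red chain of size $n$.
The relation $P\to(\om)^1_\om$ says that whenever $P$ is split into countably many pieces, some piece contains an infinite increasing sequence.
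Both $\om_1$ and the real line $\mathbb{R}$ have the latter property.
The conjecture is that
\begin{equation}\label{eq.conj}
P\to(\om)^1_\om\quad\text{implies}\quad P\to(\al,n)^3\ \text{ for all }\al<\om_1\text{ and }n<\om;
\end{equation}
see \cite{MP86}, \cite{J08}, and, for the continuum, the problem list of Erd\H{o}s \cite{E87}.

The first case was proved by Erd\H{o}s and Rado in \cite{ER}, who showed that $\mathbb{R}\to(\om+m,4)^3$ for all finite $m$.
Milner and Prikry obtained $\om_1\to(\om+m,4)^3$ in \cite{MP86}, and $\om_1\to(\om+\om+1,4)^3$ in \cite{MP91}.
Jones replaced $4$ by an arbitrary $n$ in the first of these relations in \cite{J07}, extended it to all $P$ as in (\ref{eq.conj}) in \cite{J08}, and proved $\om_1\to(\om+\om+1,n)^3$ in \cite{J18}.
These are the strongest results known to us.
They leave open whether $\om_1\to(\om+\om+2,4)^3$, and whether $\om_1$ always contains three blue $\om$-blocks or a red set of size four.

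In this paper we answer these questions and go on through $\om^2$ and $\om^3$.

\begin{thmMT}
If $P\to(\om)^1_\om$, then $P\to(\al,n)^3$ for all $\al<\om^4$ and all $n<\om$.
\end{thmMT}

The proof is carried out in ZFC, with no appeal to forcing or absoluteness.
It does not give all of (\ref{eq.conj}), and Section \ref{sec.further} describes where it stops.

Our starting point is the idea behind Dobrinen's high dimensional Ellentuck spaces $\mathcal{E}_k$ in \cite{D}.
There, a set of order type $\om^k$ is thinned to the leaves of a tree whose nodes are created one at a time, in order type $\om$.
Only finitely many requirements are then active at each step, and functions on the leaves take canonical forms described by the tree.
We grow such trees inside $P$, with each node chosen from an ultrafilter attached to its parent.
We use the trees of \cite{D}, but none of the theorems of that paper.

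Several other ingredients have earlier sources.
Making later points imitate a fixed point above them is the end-homogeneity method of \cite{ER}, which we use through Todorcevic's pressing down lemma \cite{T81}.
Classifying pairs by how they interleave, and building cliques by letting several sequences take turns, goes back to Specker \cite{S} and Larson \cite{L}.
The nesting in Lemma \ref{lem.comb} is modeled on the argument of Erd\H{o}s and Milner \cite{EM}.
What we add is a tower of ultrafilters, indexed by ordinal \emph{stages}, which reflects its own iterated limits and is continuous at limit stages.
Reflection removes the largest point of a triple from consideration.
Continuity handles the patterns for which taking turns is not enough.

The paper is arranged in the following way.
Section \ref{sec.basics} reduces the problem to trees.
The tower is built in Section \ref{sec.tower}.
In Section \ref{sec.rct} we prove the Ramsey-classification theorem, Theorem \ref{thm.rc}, which holds in every finite dimension.
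Section \ref{sec.red} gives three ways to produce a red set from a word of color $1$, and in Section \ref{sec.main} we check that they cover all words needed for the Main Theorem.

\section{Basics of non-special trees}\label{sec.basics}

The letter $\bT$ always denotes a tree in which each member has only countably many predecessors.
Members of $\bT$ are called \emph{points}.
A subset of $\bT$ is \emph{special} if it is a countable union of antichains.
The next two facts are due to Todorcevic.
Their proofs are short, so we include them.

\begin{fact}[\cite{T85}]\label{fact.tree}
If $P\to(\om)^1_\om$, then there is a non-special tree $\bT$ with a strictly increasing map into $P$.
\end{fact}

\begin{proof}
Let $\bT$ consist of the countable well-ordered chains in $P$ which have a largest element, ordered by end-extension.
The map $t\mapsto\max t$ is strictly increasing.
Suppose that $g:\bT\to\om$ is one-to-one on chains, and well-order $\bT$ so that $g$ is non-decreasing.

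Given $p\in P$, let $t_k$ be the first member of $\bT$ with $\max t_k\le p$ which properly end-extends $t_0,\dots,t_{k-1}$, and stop when $\max t_k=p$.
The process stops.
Otherwise $t=\{p\}\cup\bigcup_k t_k$ would be a candidate at every step, and the distinct numbers $g(t_k)$ would all be at most $g(t)$.
Color $p$ by the length of its sequence.
If $p<p'$ have the same color, then the sequence for $p'$ is lexicographically earlier than the one for $p$.
Hence no color contains an infinite increasing sequence, a contradiction.
\end{proof}

\begin{fact}[\cite{T81}]\label{fact.press}
Suppose that $f(t)<t$ for each non-minimal $t\in\bT$, and that every fiber of $f$ is special.
Then $\bT$ is special.
\end{fact}

\begin{proof}
Take $g:\bT\to\om$ which is one-to-one on each chain contained in a fiber.
Color $t$ by the finite sequence $(g(t),g(f(t)),g(f(f(t))),\dots)$.
If $t\le t'$ have the same color, then their $f$-orbits end at the same minimal point.
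Working upward from there, the orbits agree term by term, so $t=t'$.
\end{proof}

By Fact \ref{fact.tree}, it suffices to prove the Main Theorem for trees.
Through Section \ref{sec.main}, fix a non-special tree $\bT$ and a coloring $c:[\bT]^3\to2$.
We write $c(x,y,z)$ for the color of $x<y<z$, and put $c(x,y,z)=0$ for all other ordered triples.

If $U$ is an ultrafilter and $h$ is $2$-valued, then $\lim_{s\to U}h(s)$ is the value which $h$ takes on a set in $U$.
If each $W_s$ is an ultrafilter, then $\lim_{s\to U}W_s$ is the ultrafilter $\{A:\{s:A\in W_s\}\in U\}$.

\section{Towers of reflecting ultrafilters}\label{sec.tower}

Fix an integer $N\ge1$, to be specified in Section \ref{sec.main}.
A \emph{stage} is an ordinal $\s\le\om^N$.
Write each limit stage as $\s=\eta+\om^{k+1}$, with $\eta$ a multiple of $\om^{k+1}$, and fix a nonprincipal ultrafilter $q_\s$ concentrating on $\{\eta+\om^k\cdot j:1\le j<\om\}$.

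\begin{defn}
A set $O$ of stages is \emph{open} if $O\in q_\s$ for every limit $\s\in O$.
For a set $X$ of stages, let $X'$ be the set of limit $\s\in X$ with $X\in q_\s$, and let $X^{(r)}$ be the result of applying this operation $r$ times.
We say that $X$ is \emph{$r$-large} if $X^{(r)}\ne\emptyset$.
\end{defn}

Final segments of the stages are open, as are finite intersections of open sets.
By induction on $r$,
\begin{equation}\label{eq.open}
(O\cap X)^{(r)}=O\cap X^{(r)}\quad\text{whenever $O$ is open}.
\end{equation}
If $X$ is the set of all positive stages, then $X^{(r)}$ contains every stage which is a positive multiple of $\om^r$.
Thus this set is $N$-large.

For each point $t$ and each successor stage $\s$, we shall choose an ultrafilter $V^\s_t$ on $\bT$ which concentrates on the predecessors of $t$, or on $\{t\}$ if $t$ is minimal.
These determine ultrafilters $U^{\s,\tau}_t$ for all stages $\s\ge\tau$.
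Let $U_t^{\tau,\tau}$ be principal at $t$, and let
\begin{align}
U^{\rho+1,\tau}_t&=\lim_{s\to V^{\rho+1}_t}U^{\rho,\tau}_s&&\text{for }\rho\ge\tau,\label{eq.succ}\\
U^{\s,\tau}_t&=\lim_{\rho\to q_\s}U^{\rho,\tau}_t&&\text{for limit }\s>\tau.\label{eq.cont}
\end{align}
One may think of $U^{\s,\tau}_t$ as the generic way to move down from the point $t$ at stage $\s$ to a point at stage $\tau$.
An induction on $\s$ shows that consecutive moves merge:
\begin{equation}\label{eq.merge}
U^{\s,\tau}_t=\lim_{s\to U^{\s,\rho}_t}U^{\rho,\tau}_s\quad\text{for }\s\ge\rho\ge\tau.
\end{equation}

\begin{defn}[Tests]
An \emph{expression} is a string
\[
\lim_{v_1\to U^{\s_1,\tau_1}_{u_1}}\cdots\lim_{v_k\to U^{\s_k,\tau_k}_{u_k}}c(x,y,z),\qquad k\ge0,
\]
in which $\s_i>\tau_i$ are stages, the other letters are variables, the $v_i$ are distinct, and each $u_i$ is either free or among $v_1,\dots,v_{i-1}$.
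The $i$-th limit is \emph{anchored at} $u_i$ and has \emph{height} $\s_i$.
A \emph{$\rho$-test over $t$} is a function $\vp(\xi)$ obtained from an expression by substituting predecessors of $t$ for all free variables other than $\xi$, provided that each limit anchored at $\xi$ has height at most $\rho$.
The substituted points are the \emph{parameters} of $\vp$.
\end{defn}

Limits anchored anywhere other than $\xi$ may have any height.
The values of a $\rho$-test over $t$ at $t$ and at its predecessors depend only on the $V^\s_s$ with $s<t$ and the $V^\s_t$ with $\s\le\rho$.
Hence the following recursion, first on the height of $t$ in $\bT$ and then on the stage, is legitimate.

\begin{defn}[The tower]\label{defn.tower}
Every point is \emph{$0$-good}.
For limit $\s$, a point is \emph{$\s$-good} if it is $\rho$-good for all $\rho<\s$.
A point $t$ is \emph{$(\rho+1)$-good} if it is $\rho$-good and non-minimal, and the sets
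\[
\{s: b<s<t,\ s\text{ is $\rho$-good, and }\vp(s)=\vp(t)\},
\]
for $b<t$ and $\vp$ a $\rho$-test over $t$, have the finite intersection property.
In that case $V^{\rho+1}_t$ is chosen to contain all these sets.
Otherwise it is any ultrafilter concentrating as required above.
\end{defn}

\begin{lem}[Reflection]\label{lem.reflect}
Let $t$ be $\s$-good, let $\tau<\s$ and $b<t$, and let $\vp$ be a $\tau$-test over $t$.
Then $U^{\s,\tau}_t$-almost every $s$ is $\tau$-good and satisfies $b<s<t$ and $\vp(s)=\vp(t)$.
\end{lem}

\begin{proof}
We induct on $\s$, and may assume that all parameters of $\vp$ are at most $b$.
The limit case follows from (\ref{eq.cont}).
If $\s=\rho+1$, then $\vp$ is a $\rho$-test, so $V^\s_t$-almost every $s$ is $\rho$-good and satisfies $b<s<t$ and $\vp(s)=\vp(t)$.
If $\rho=\tau$, we are done.
Otherwise, apply the induction hypothesis to each such $s$ and use (\ref{eq.succ}).
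\end{proof}

\begin{lem}\label{lem.exists}
There is an $\om^N$-good point.
\end{lem}

\begin{proof}
Suppose not, and let $t$ be non-minimal.
The least stage at which $t$ is not good is a successor $\rho+1$.
So there are $b<t$ and $\rho$-tests $\vp_1,\dots,\vp_k$, with parameters at most $b$, such that no $\rho$-good $s$ with $b<s<t$ satisfies $\vp_i(s)=\vp_i(t)$ for all $i$.
Put $f(t)=b$.

For a given $b$, there are only countably many possibilities for $\rho$, the tests $\vp_i$, and the values $\vp_i(t)$.
Points sharing $b$ and all of these data form an antichain, since the smaller of two comparable ones would be an $s$ of the excluded kind for the larger.
Thus the fibers of $f$ are special, contradicting Fact \ref{fact.press}.
\end{proof}

From now on, $\delta$ is a fixed $\om^N$-good point.
All points used below are $\delta$ or predecessors of $\delta$, so they are linearly ordered.

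\section{A Ramsey-classification theorem for triples}\label{sec.rct}

\begin{defn}[Schemes]
A \emph{scheme} is a rooted tree $\cS$ of finite height, whose members we call \emph{nodes}, together with the following.
\begin{enumerate}
\item A linear order $\prec$ on $\cS$, of type at most $\om$, in which each node comes after its parent.
\item A stage $\s(\nu)$ for each node $\nu$.
Stages strictly decrease from parent to child, the leaves have stage $0$, and only finitely many stages occur.
\end{enumerate}
Let $\nu\wedge\nu'$ be the last common ancestor of $\nu$ and $\nu'$.
If neither node is an ancestor of the other, then $\nu$ is \emph{to the left of} $\nu'$ when the child of $\nu\wedge\nu'$ leading to $\nu$ is $\prec$-before the child leading to $\nu'$.
This linearly orders the leaves.
\end{defn}

\begin{example}[The scheme $\cW$]\label{ex.W}
As in \cite{D}, let $\om^{\not\,\downarrow\le3}$ be the tree of non-decreasing sequences of natural numbers of length at most $3$.
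Order it with the empty sequence first, and the others by their last entry, breaking ties lexicographically.
This order has type $\om$, and it is the order in which the members of $\mathcal{E}_3$ are built.

Given $m\ge1$ and stages
\[
0<\ga_1<\be_1<\lambda_1<\ga_2<\be_2<\lambda_2<\dots<\ga_m<\be_m<\lambda_m<\theta,
\]
let $\cW$ have a root of stage $\theta$ whose children are the roots of $m$ copies of $\om^{\not\,\downarrow\le3}$, called \emph{blocks}.
In the $i$-th block, sequences of length $0,1,2,3$ have stages $\lambda_i,\be_i,\ga_i,0$, respectively.
Let $\prec$ put the root first, and then order the nodes as above, breaking ties by the number of the block.
The leaves of $\cW$ have order type $\om^3\cdot m$.
\end{example}

We shall assign points $t_\nu$ to the nodes in $\prec$-order, starting with $\delta$ at the root.
If $\mu$ is the parent of $\nu$, then $t_\nu$ will be drawn from $U^{\s(\mu),\s(\nu)}_{t_\mu}$.
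Call the choice \emph{regular} if $t_\nu$ is $\s(\nu)$-good, is less than $t_\mu$, and exceeds each previously assigned point which is less than $t_\mu$.
By Lemma \ref{lem.reflect}, almost every choice is regular, provided the earlier ones were.
When all choices are regular,
\begin{equation}\label{eq.order}
t_\nu<t_{\nu'}\quad\text{if $\nu$ is a proper descendant of $\nu'$, or is to the left of $\nu'$.}
\end{equation}
For the second case, let $\kappa$ and $\kappa'$ be the children of $\nu\wedge\nu'$ leading to $\nu$ and $\nu'$.
Then $t_\nu\le t_\kappa$, and by induction the points assigned to $\kappa'$ and its descendants all exceed $t_\kappa$.

Let $x,y,z$ be leaves, listed from left to right, and let $\nu_1\prec\dots\prec\nu_k$ be the nodes other than the root on their three branches.
The \emph{generic color} of the triple is
\begin{equation}\label{eq.generic}
\hat c(x,y,z)=\lim_{t_{\nu_1}}\cdots\lim_{t_{\nu_k}}c(t_x,t_y,t_z),
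\end{equation}
where each limit is taken along the ultrafilter just described.

\begin{lem}\label{lem.realize}
For every scheme there is an increasing map $x\mapsto t_x$ from its leaves into $\bT$ such that $c(t_x,t_y,t_z)=\hat c(x,y,z)$ for all triples of leaves.
\end{lem}

\begin{proof}
We make regular choices in $\prec$-order.
At any moment, the \emph{current value} of a triple is obtained from (\ref{eq.generic}) by deleting the limits for the nodes already treated and substituting their points.
We keep every current value equal to the generic color.

Suppose $\nu$ is the next node.
Triples whose branches miss $\nu$ are unaffected.
For any other triple, the current value is the limit over $t_\nu$ of the new value, so it is preserved by almost every choice.
As a function of $t_\nu$, the new value is given by an expression of bounded length, with stages from a finite set and parameters from the finitely many points already assigned.
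Hence only finitely many functions arise, and one regular choice serves for all triples.
Each triple is completely assigned after finitely many steps, and the resulting map is increasing by (\ref{eq.order}).
\end{proof}

We now compute the generic colors.

\begin{defn}[Words]
A \emph{word} is a finite sequence of stages $w=(a_1,b_1,a_2,b_2,\dots)$, of length at least two, such that $a_1>a_2>\cdots$ and $b_1>b_2>\cdots$, and the last two terms are $0$.
For stages $S>a_1$ and $T>b_1$, let
\[
F_w(s,S;t,T;z)=\lim_{x_1\to U_s^{S,a_1}}\ \lim_{y_1\to U_t^{T,b_1}}\ \lim_{x_2\to U_{x_1}^{a_1,a_2}}\ \lim_{y_2\to U_{y_1}^{b_1,b_2}}\cdots\ c(x_*,y_*,z).
\]
There is one limit for each term of $w$, and $x_*$ and $y_*$ are the last of the $x_i$ and of the $y_i$.
Define
\[
R(S,T,w)=F_w(\delta,S;\delta,T;\delta),\qquad
L(S,T,w)=\lim_{s\to U^{S,T}_\delta}F_w(s,T;s,T;\delta),
\]
the latter when $S>T>a_1,b_1$.
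\end{defn}

Given leaves $x,y,z$ from left to right, put $v=x\wedge y$ and $u=y\wedge z$.
Both are ancestors of $y$.
List in $\prec$-order the nodes on the branch of $x$ which are proper descendants of $v$, together with the nodes on the branch of $y$ which are proper descendants of both $u$ and $v$.
The first node listed is on the branch of $x$.
From each maximal run of consecutive nodes on the same branch, keep only the last.
The stages of the remaining nodes form \emph{the word of the triple}.

\begin{thm}[Ramsey-classification Theorem]\label{thm.rc}
For every scheme there is an increasing map $x\mapsto t_x$ from its leaves into $\bT$ with the following property.
If $x,y,z,u,v$ are as above and $w$ is the word of the triple, then
\[
c(t_x,t_y,t_z)=
\begin{cases}
L(\s(u),\s(v),w)&\text{if $u$ is a proper ancestor of $v$,}\\
R(\s(v),\s(u),w)&\text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{proof}
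By Lemma \ref{lem.realize}, it is enough to simplify (\ref{eq.generic}).
In evaluating it we may assume that all choices are regular.
We repeatedly use the following consequence of Lemma \ref{lem.reflect}.
Let $\mu$ be the parent of $\nu$.
If everything to the right of $\lim_{t_\nu}$ is a $\s(\nu)$-test over $t_\mu$ in the variable $t_\nu$, then that limit may be deleted, and $t_\nu$ replaced by $t_\mu$.

\emph{Step 1.}
We delete the limits for the proper descendants of $u$ on the branch of $z$, beginning with $z$ and working toward $u$.
When we reach such a node $\nu$, with parent $\mu$, no remaining limit is anchored at $t_\nu$.
The parameters are the points of the last nodes $\prec$-before $\nu$ on the branches of $x$ and of $y$.
Both of these branches leave the branch of $z$ to the left, at a node $\prec$-before $\nu$.
So each parameter belongs to a proper descendant of $\mu$ or to a node to the left of $\mu$, and is less than $t_\mu$ by (\ref{eq.order}).
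The deletion is therefore allowed.
After this step, the third argument of $c$ is $t_u$.

\emph{Step 2.}
If $u$ is a proper descendant of $v$, we delete the limits for the nodes from $u$ back to the child of $v$ leading to $u$.
When we reach such a node $\nu$, with parent $\mu$, the only limit anchored at $t_\nu$ is the one for the child of $u$ leading to $y$.
Its height is $\s(u)\le\s(\nu)$.
The only parameter is a point on the branch of $x$, and it is less than $t_\mu$ for the same reason as before.
After this step the third argument of $c$ is $t_v$, and the branch of $y$ starts from the point $t_v$ at stage $\s(u)$.

\emph{Step 3.}
Let $\mu$ be whichever of $u$ and $v$ is closer to the root.
The part of the expression to the right of the limits for $\mu$ and its ancestors is now a $\s(\mu)$-test in $t_\mu$, with no parameters.
So we may delete those limits and replace $t_\mu$ by $\delta$.

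Finally, use (\ref{eq.merge}) to merge each run of consecutive limits on the branch of $x$ or of $y$.
If $u$ is a proper ancestor of $v$, also merge the limits along the path from $u$ to $v$.
What remains is the stated value.
\end{proof}

\section{Words which generate red sets}\label{sec.red}

In this section, $n\ge3$ and $c$ has no red chain of size $n$.

Say that $(S,T,w)$ and $(S',T',w')$ are \emph{similar} if the sequences $(S,T)^\frown w$ and $(S',T')^\frown w'$ have the same length and their terms compare in the same way.
A set $H$ of positive stages is \emph{homogeneous} if each of $R$ and $L$ takes equal values at any two similar arguments which have all their positive entries in $H$ and have words of length at most $8$.

\begin{lem}\label{lem.comb}
Let $H$ be homogeneous and $|H|\ge3n$.
Then $L(S,T,w)=0$ whenever all positive entries are in $H$ and $w$ has at most two distinct positive terms.
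\end{lem}

\begin{proof}
Suppose $L(S,T,w)=1$.
Put $T_1=0$, and choose $T_2<\dots<T_n$ in $H$ and words $w_2,\dots,w_n$ whose terms compare as those of $w$ do, so that the positive terms of $w_j$ lie in $H$ strictly between $T_{j-1}$ and $T_j$.
Then $L(T_l,T_j,w_j)=1$ for $2\le j<l\le n$.

Let $\cS_1$ be a single node $x_1$ of stage $0$.
To form $\cS_j$, attach two paths to a root of stage $T_j$.
The stages along the first path are the $a$-terms of $w_j$, those along the second are the $b$-terms, and the nodes are $\prec$-ordered as in $w_j$.
Call the leaf of the second path $x_j$.
Replace the leaf of the first path by the root of $\cS_{j-1}$, and insert the rest of $\cS_{j-1}$ immediately after it in the order $\prec$.

The leaves of $\cS_n$ are $x_1,\dots,x_n$, from left to right.
For $i<j<l$, the node $x_i\wedge x_j$ is the root of $\cS_j$, and $x_j\wedge x_l$ is the root of $\cS_l$.
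No node on the branch of $x_j$ falls between two nodes of $\cS_{j-1}$, so the word of the triple is $w_j$.
By Theorem \ref{thm.rc} there is a red chain of size $n$, a contradiction.
\end{proof}

For the function $R$, we let several points move down in turns.

\begin{defn}[Rounds]
Fix $p\ge1$ and a sequence of $p$ \emph{directions}, each F (forward) or B (backward), the first being F.
Suppose that each of the indices $i=1,2,\dots$ is given a \emph{track}, that is, a sequence of stages $e^i_1>\dots>e^i_p=0$.
In round $r$, each index $i$ makes one move, to stage $e^i_r$.
The indices move in increasing order if the $r$-th direction is F, and in decreasing order if it is B.

For $i<j$, list the moves of $i$ and $j$ in the order they are made, and keep the last move of each run by the same index.
The stages reached form a word $w_{ij}$.
Let $G_{ij}(s,s',z)$ be the iterated limit of $c(x,y,z)$ over the moves of $i$ and $j$ in rounds $2,\dots,p$.
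Here $x$ starts from $s$ at stage $e^i_1$, $y$ starts from $s'$ at stage $e^j_1$, and a move from a point $t$ at stage $\s$ to stage $\tau$ is a limit along $U^{\s,\tau}_t$.
For $T>e^j_1$, put
\[
f_{ij}(s,T)=\lim_{s'\to U_\delta^{T,e^j_1}}G_{ij}(s,s',\delta).
\]
\end{defn}

These objects depend only on the directions and on the tracks of $i$ and $j$.
By (\ref{eq.merge}),
\begin{equation}\label{eq.R}
R(S,T,w_{ij})=\lim_{s\to U_\delta^{S,e^i_1}}f_{ij}(s,T).
\end{equation}
A \emph{fan of length $k$} is a sequence $s_1<\dots<s_k<\delta$ such that each $s_i$ is $e^i_1$-good, and $G_{ij}(s_i,s_j,z)=1$ whenever $i<j\le k$ and $z\in\{s_{j+1},\dots,s_k,\delta\}$.

\begin{lem}\label{lem.fan}
\begin{enumerate}
\item There is no fan of length $n$.
\item If $s_1,\dots,s_{k-1}$ is a fan, $T>e^k_1$, and $f_{ik}(s_i,T)=1$ for all $i<k$, then $U^{T,e^k_1}_\delta$-almost every $s$ extends it to a fan of length $k$.
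\end{enumerate}
\end{lem}

\begin{proof}
(1) Starting from a fan of length $n$, carry out rounds $2,\dots,p$, choosing an actual point at each move.
We keep the current points increasing with the index, and good for their current stages.
We also maintain that, for all $i<j<l$, the iterated limit over the remaining moves of $i$ and $j$ equals $1$ when the third argument is the current point of $l$.
Almost every move of $i$ or of $j$ preserves this, by the definition of a limit.
Almost every move of $l$ preserves it by Lemma \ref{lem.reflect}, since the value is a $0$-test over the current point of $l$.
There are finitely many requirements, so the moves can be made.
The final points form a red chain of size $n$.

(2) By hypothesis, $G_{ik}(s_i,s,\delta)=1$ for almost every $s$.
By Lemma \ref{lem.reflect}, almost every $s$ is $e^k_1$-good, lies above $s_{k-1}$ and below $\delta$, and satisfies $G_{ij}(s_i,s_j,s)=G_{ij}(s_i,s_j,\delta)=1$ for $i<j<k$.
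\end{proof}

\begin{cor}\label{cor.rounds}
For any directions, any $n$ tracks, and any stages $T_i>e^i_1$, there are $i<j\le n$ with $R(T_i,T_j,w_{ij})=0$.
\end{cor}

\begin{proof}
Suppose not.
By (\ref{eq.R}) and Lemma \ref{lem.fan}(2), we can successively draw $s_k$ from $U_\delta^{T_k,e^k_1}$ so that $s_1,\dots,s_k$ is a fan and $f_{kj}(s_k,T_j)=1$ for all $j>k$.
This contradicts Lemma \ref{lem.fan}(1).
\end{proof}

Corollary \ref{cor.rounds} cannot reproduce an argument $(S,T,w)$ in which $T$ equals the first term of $w$.
That would require $e^1_1=T_2>e^2_1=T_3=e^1_1$.
Such arguments do occur in $\cW$, and they are the reason for the limit stages.
We deal with them by choosing each track only after the earlier points of the fan are known.

\begin{lem}\label{lem.diagonal}
Let $w(a)$ be one of
\[
(a,0,0),\qquad(a,\ga,0,0),\qquad(a,\ga,\ga,0,0),
\]
where $\ga$ is a fixed positive stage in the last two cases and $\ga=0$ in the first.
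Then every $nr$-large set $X$ of stages above $\ga$ has an $r$-large subset $Y$ such that $R(S,a,w(a))=0$ for all $S>a$ in $Y$.
\end{lem}

\begin{proof}
In the three cases, use the directions FB, FBF and FBB, respectively.
The track of index $i$ will be $(a_i,0)$ in the first case and $(a_i,\ga,0)$ in the others, where $a_i>\ga$ is yet to be chosen.
In each case $w_{ij}=w(a_i)$.

For $a,T>\ga$, let $f(s,a,T)$ be the expression defining $R(S,T,w(a))$ with its first limit deleted and $x_1$ replaced by $s$.
The first two moves of $j$ are consecutive among the moves of $i$ and $j$, so (\ref{eq.merge}) gives
$f_{ij}(s,T)=f(s,a_i,T)$ whenever $T>a_j$.
The stage $T$ enters $f(s,a,T)$ only through the outermost limit, which is along $U_\delta^{T,\ga}$.
Hence, by (\ref{eq.cont}), the set $\{T>\ga:f(s,a,T)=1\}$ is open.

Suppose that there is no $Y$ as required.
We choose $a_k$ and $s_k$ for $k=1,\dots,n$ so that $s_1,\dots,s_k$ is a fan and the open set
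\[
O_k=\{T>\ga: f(s_i,a_i,T)=1\text{ for all }i\le k\}
\]
meets $X^{((n-k)r)}$.
For $k=0$ this holds by hypothesis.

At step $k\ge1$, let $Y=O_{k-1}\cap X^{((n-k)r)}$.
By (\ref{eq.open}), $Y$ is $r$-large.
So there are $S>a_k$ in $Y$ with $R(S,a_k,w(a_k))=1$.
This says that $f(s,a_k,a_k)=1$ for $U^{S,a_k}_\delta$-almost every $s$.
Since $S\in O_{k-1}$, Lemma \ref{lem.fan}(2) shows that almost every $s$ also extends the fan.
Let $s_k$ have both properties.
Then $a_k\in O_k\cap X^{((n-k)r)}$, and the recursion continues.
It ends with a fan of length $n$, a contradiction.
\end{proof}

\begin{prop}\label{prop.H}
If $N=n^{2\ell+1}$, then there is a set $H_0$ of $\ell$ positive stages such that $R(S,a,(a,0,0))=0$ for all $S>a$ in $H_0$, and
\[
R(S,a,(a,\ga,0,0))=R(S,a,(a,\ga,\ga,0,0))=0\quad\text{for all }S>a>\ga\text{ in }H_0.
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{lem.diagonal}, with the first word, to the set of positive stages.
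This gives an $n^{2\ell}$-large set $X_0$.
Given $k<\ell$ and an $n^{2(\ell-k)}$-large set $X_k$, let $h_k=\min X_k$.
No member of $X_k'$ equals $h_k$, so $X_k\setminus\{h_k\}$ is still $n^{2(\ell-k)}$-large, by (\ref{eq.open}).
Apply Lemma \ref{lem.diagonal} to this set twice, with $\ga=h_k$ and the second and third words, to obtain $X_{k+1}$.
Let $H_0=\{h_k:k<\ell\}$.
\end{proof}

\section{The partition relation below $\om^4$}\label{sec.main}

Every ordinal below $\om^4$ is at most $\om^3\cdot m$ for some $m$.
So, by Fact \ref{fact.tree}, the Main Theorem follows from the next result.

\begin{thm}\label{thm.main}
If $\bT$ is non-special, then $\bT\to(\om^3\cdot m,n)^3$ for all $m\ge1$ and $n\ge3$.
\end{thm}

\begin{proof}
Suppose that $c$ has no red chain of size $n$.
An argument $(S,T,w)$ with $|w|\le8$ has at most eight distinct positive entries, and there are finitely many similarity types of such arguments.
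By the finite Ramsey theorem there is an $\ell$, depending only on $m$ and $n$, such that any $\ell$ positive stages include a homogeneous set of size $3m+4n$.
Build the tower with $N=n^{2\ell+1}$, take $H_0$ from Proposition \ref{prop.H}, and let $H\sse H_0$ be homogeneous of size $3m+4n$.

Form the scheme $\cW$ of Example \ref{ex.W} with its positive stages taken from $H$, and apply Theorem \ref{thm.rc}.
We show that the resulting chain, which has type $\om^3\cdot m$, is blue.
Let $x,y,z$ be leaves from left to right, let $v=x\wedge y$ and $u=y\wedge z$, and let $w$ be the word of the triple.
Note that $|w|\le8$.

If $u$ is a proper ancestor of $v$, then $x$ and $y$ lie in the same block, say the $i$-th.
The positive terms of $w$ are then among $\be_i$ and $\ga_i$, so the color is $0$ by Lemma \ref{lem.comb}.

Otherwise the color is $R(S,T,w)$, where $S=\s(v)\ge T=\s(u)$.
In Cases 1--3 below we give directions, tracks, and stages $T_1,\dots,T_n$, with all positive stages in $H$, such that $(T_i,T_j,w_{ij})$ is similar to $(S,T,w)$ for all $i<j$.
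Corollary \ref{cor.rounds} and homogeneity then give $R(S,T,w)=0$.
At most $4n$ positive stages are needed.
In Cases 1 and 2, the $T_i$ are placed above all the tracks, and are all equal if $S=T$ and strictly decreasing if $S>T$.

\emph{Case 1: every $a$-term of $w$ is less than $T$ and less than every positive $b$-term.}
This includes all triples with $x$ and $y$ in different blocks.
Let $p\le4$ be the number of $a$-terms.
Use $p$ rounds, all forward if $|w|=2p$, and all but the last forward if $|w|=2p-1$.
Choose the tracks so that, for $i<j$, each positive stage on track $i$ is less than each positive stage on track $j$.

In the remaining cases $x$ and $y$ lie in the same block.
Writing $\be>\ga$ for the two smallest positive stages of that block, $w$ is one of
\[
(0,0),\quad(a,0,0),\quad(a,b,0,0),\quad(\be,b,\ga,0,0),\quad(\be,\be,\ga,\ga,0,0),
\]
with $a,b\in\{\be,\ga\}$.
Also $T\ge\ga$, and $T$ is either $\be$, $\ga$, or the stage of the root of the block.
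Let $a_1$ be the first term of $w$.

\emph{Case 2: $T>a_1$.}
The words $(0,0)$, $(a,0,0)$ and $(\ga,\be,0,0)$ fall under Case 1.
For the others, use the following table.
\[
\begin{array}{l|l|l}
w&\text{directions}&\text{track of index }i\\ \hline
(a,a,0,0)&\mathrm{FF}&(a,0)\\
(\be,\ga,0,0)&\mathrm{FF}&(e^i,0),\text{ where }e^1>\dots>e^n\\
(\be,\be,\ga,0,0)&\mathrm{FFB}&(\be,\ga,0)\\
(\be,\ga,\ga,0,0)&\mathrm{FBB}&(\be,\ga,0)\\
(\be,\be,\ga,\ga,0,0)&\mathrm{FFF}&(\be,\ga,0)
\end{array}
\]
By homogeneity we may first replace $a$, $\be$ and $\ga$ by the lowest members of $H$, so that there is room above them for the $T_i$.

\emph{Case 3: $T<a_1$.}
Then $T=\ga$ and $a_1=\be$.
Every $b$-term is less than $T$, so $w=(\be,0,0)$, and $S>a_1>T$.
Use the directions FB and tracks $(e^i,0)$, with $T_1>e^1>T_2>e^2>\dots>T_n>e^n$.

\emph{Case 4: $T=a_1$.}
Every $b$-term is less than $a_1$, so $w$ is $(a_1,0,0)$, $(\be,\ga,0,0)$ or $(\be,\ga,\ga,0,0)$.
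Since $S>a_1$ and $H\sse H_0$, Proposition \ref{prop.H} gives $R(S,T,w)=0$.

Thus every triple has color $0$.
\end{proof}

\begin{cor}
For all $\al<\om^4$ and $n<\om$, both $\om_1\to(\al,n)^3$ and $\mathbb{R}\to(\al,n)^3$.
In particular, $\om_1\to(\om+\om+2,4)^3$ and $\om_1\to(\om^2,n)^3$.
\end{cor}

\section{Further directions}\label{sec.further}

Theorem \ref{thm.rc} applies to the trees underlying $\mathcal{E}_k$ for every $k$.
The restriction to $\al<\om^4$ comes only from the list of words in Section \ref{sec.main}.
In dimension four, with stages $\be>\ga>\varepsilon$ on the three inner levels, one meets the word
\[
(\ga,\be,\varepsilon,\ga,0,0).
\]
Its two occurrences of $\ga$ are not adjacent, and we know of no rounds which reproduce it.
The method of Lemma \ref{lem.diagonal} does not apply either, because the repeated stage is not the one from which the middle point starts.

\begin{problem}
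Does $\om_1\to(\om^4,n)^3$ hold for all $n<\om$?
\end{problem}

The Main Theorem treats all non-special partial orders at once.
We do not know whether this is a general feature of the conjecture.

\begin{problem}
Suppose that $\al<\om_1$ and that $\om_1\to(\al,n)^3$ for all $n<\om$.
Must the same relations hold for every $P$ with $P\to(\om)^1_\om$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BH} J.~Baumgartner and A.~Hajnal, \emph{A proof (involving Martin's axiom) of a partition relation}, Fund. Math. \textbf{78} (1973), 193--203.

\bibitem{D} N.~Dobrinen, \emph{High dimensional Ellentuck spaces and initial chains in the Tukey structure of non-p-points}, J. Symb. Log. \textbf{81} (2016), 237--263.

\bibitem{E87} P.~Erd\H{o}s, \emph{Some problems on finite and infinite graphs}, Logic and Combinatorics, Contemp. Math. \textbf{65}, Amer. Math. Soc., 1987, 223--228.

\bibitem{EM} P.~Erd\H{o}s and E.~C. Milner, \emph{A theorem in the partition calculus}, Canad. Math. Bull. \textbf{15} (1972), 501--505.

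\bibitem{ER} P.~Erd\H{o}s and R.~Rado, \emph{A partition calculus in set theory}, Bull. Amer. Math. Soc. \textbf{62} (1956), 427--489.

\bibitem{Galvin} F.~Galvin, \emph{On a partition theorem of Baumgartner and Hajnal}, Infinite and Finite Sets, Vol.~II, North-Holland, 1975, 711--729.

\bibitem{J07} A.~L. Jones, \emph{More on partitioning triples of countable ordinals}, Proc. Amer. Math. Soc. \textbf{135} (2007), 1197--1204.

\bibitem{J08} A.~L. Jones, \emph{Partitioning triples and partially ordered sets}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1823--1830.

\bibitem{J18} A.~L. Jones, \emph{Even more on partitioning triples of countable ordinals}, Proc. Amer. Math. Soc. \textbf{146} (2018), 3529--3539.

\bibitem{L} J.~A. Larson, \emph{A short proof of a partition theorem for the ordinal $\om^\om$}, Ann. Math. Logic \textbf{6} (1973), 129--145.

\bibitem{MP86} E.~C. Milner and K.~Prikry, \emph{A partition theorem for triples}, Proc. Amer. Math. Soc. \textbf{97} (1986), 488--494.

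\bibitem{MP91} E.~C. Milner and K.~Prikry, \emph{A partition relation for triples using a model of Todor\v{c}evi\'c}, Discrete Math. \textbf{95} (1991), 183--191.

\bibitem{S} E.~Specker, \emph{Teilmengen von Mengen mit Relationen}, Comment. Math. Helv. \textbf{31} (1957), 302--314.

\bibitem{T81} S.~Todorcevic, \emph{Stationary sets, trees and continuums}, Publ. Inst. Math. (Beograd) \textbf{29(43)} (1981), 249--262.

\bibitem{T85} S.~Todorcevic, \emph{Partition relations for partially ordered sets}, Acta Math. \textbf{155} (1985), 1--25.

\end{thebibliography}

\end{document}
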